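\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{square,comma,numbers}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\ZE{\mathbb Z}
\def\EX{\mathbb E}
\def\V{\mathcal V}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\HI{\mathsf H}
\def\RM{\mathsf R}
\def\HS{{\rm HS}}

\begin{document}
\begin{frontmatter}
\title{Two-frequency uniqueness in inverse acoustic scattering\\ for densities with half a derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the far-field patterns at two frequencies determine a measurable sound speed in $\RE^n$, $n\ge3$, when the unknown density has only half a derivative in $L^4$. This class contains the bounded densities in all the spaces $W^{s,p}$ with $sp=2$, $1/2\le s\le1$, and those which are H\"older continuous of any order greater than $1/2$. The density is determined as well if the bulk modulus is known or, for $s>1/2$, if it is unknown but of class $C^{1,1}$.
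\end{abstract}

\begin{keyword}
Inverse scattering \sep Acoustic equation \sep Rough coefficients
\MSC[2020] 35R30 \sep 35P25 \sep 47B10
\end{keyword}
\end{frontmatter}

\section{Introduction.}
This paper asks how rough the density $\varrho$ of a fluid can be if scattering experiments are still to identify the medium. A pressure field of frequency $\omega>0$ solves
\begin{equation}\label{ac}
\nabla\!\cdot\!\Big(\frac1\varrho\,\nabla u\Big)+\frac{\omega^2}{\varrho v^2}\,u=0\quad\text{in }\RE^n,\ n\ge3,
\end{equation}
where $v$ is the sound speed and $\varrho v^2$ is the bulk modulus. By a \emph{medium} we mean a pair of positive measurable functions $(\varrho,v)$, equal to $1$ outside some ball, such that $\varrho$, $1/\varrho$ and $1/v$ are bounded. Its far-field pattern is denoted by $u^\infty_{\varrho,v}(\omega,\cdot,\cdot)$.

Suppose first that $\varrho$ is smooth and put $h=-\frac12\log\varrho$. Then $e^hu$ solves a Schr\"odinger equation with potential
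\begin{equation}\label{pot}
\Delta h+|\nabla h|^2+\omega^2(1-v^{-2}).
\end{equation}
The far-field pattern determines this potential by means of complex geometrical optics (CGO) solutions \cite{SU,Nov,Ramm,Nach}. Subtracting the potentials found at two frequencies gives $v$, and an elliptic equation then gives $\varrho$. Mantile, Posilicano and Sini \cite{MPS} carried out this scheme in $\RE^3$ for a class of densities in $H^1_{loc}$ whose normal derivative jumps across a Lipschitz surface, with $\nabla\varrho\in L^4$ and $\Delta\varrho\in L^2$ on either side of it. Below one derivative the scheme breaks down at its first step, since \eqref{pot} is no longer defined.

Our main result, Theorem \ref{main}, is the implication
$$
\begin{cases}u^\infty_{\varrho_1,v_1}(\omega,\cdot,\cdot)=u^\infty_{\varrho_2,v_2}(\omega,\cdot,\cdot)\\
u^\infty_{\varrho_1,v_1}(\tilde\omega,\cdot,\cdot)=u^\infty_{\varrho_2,v_2}(\tilde\omega,\cdot,\cdot)\end{cases}
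\quad\Longrightarrow\qquad v_1=v_2
$$
for $\omega\ne\tilde\omega$ and for all media with $\varrho_j-1\in W^{1/2,4}(\RE^n)$, that is,
$$
\iint\frac{|\varrho_j(x)-\varrho_j(y)|^4}{|x-y|^{n+2}}\,dx\,dy<\infty .
$$
Both densities are unknown, and no smallness is required. The space $W^{1/2,4}$ contains $W^{s,2/s}\cap L^\infty$ for every $1/2\le s\le1$; this is immediate for $s<1$, and for $s=1$ it is a Gagliardo--Nirenberg inequality \cite{BM}. It also contains the compactly supported functions in $C^\alpha$, $\alpha>1/2$. We obtain $\varrho_1=\varrho_2$ in the same class if the two media obey a common equation of state, for instance if the bulk modulus is known. For $s>1/2$ it is enough that the two bulk moduli be of class $C^{1,1}$. For $s=1$ no further condition is needed, so that the acoustic uniqueness theorem of \cite{MPS} is included.

The regularity question has mostly been studied at frequency zero, in Calder\'on's problem. The $C^2$ hypothesis of \cite{SU} was lowered to about $3/2$ derivatives in \cite{Brown,PPU}, to Lipschitz continuity in \cite{HT,CR}, and to $W^{1,n}$, $n=3,4$, in \cite{Hab}. Chen, Jiang, Liu and Tao \cite{CJLT1,CJLT2} recently reached $W^{1,2}$ in all dimensions, together with a range of fractional spaces which includes $s-n/p>\sqrt3-1$. M.~Liu \cite{Liu} treated H\"older exponents above $0.8146\ldots$ for $n=3$. On the other hand, uniqueness fails for bounded measurable conductivities \cite{OAI}, and already below $W^{1,2}$ \cite{Sharp}. This makes $sp=2$ the critical line for that problem. To our knowledge, no earlier uniqueness theorem, at zero or positive frequency, reaches this line when $s<1$ and $n\geq3$.

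Our starting point is to subtract the two frequencies \emph{before} any limit is taken. Green's formula shows that the data determine $\int u\tilde u/(\varrho v^2)$ for solutions $u,\tilde u$ at the two frequencies. No derivative appears in this integral, so it can be evaluated with CGO solutions whose remainders are small only in $L^2$. We show that such solutions exist for densities in $W^{1/2,4}$.

The construction rests on an idea of \cite{CJLT1}: at exponential rate $T$ there are about $T^{n-2}$ independent free solutions, and one may discard $o(T^{n-2})$ of them. Recovering a function from the trace norm of its free response is also taken from \cite{CJLT1,CJLT2}. For $C^\alpha$ coefficients in $\RE^3$, \cite{Liu} bounds the number of discarded modes by $T^{3-4\alpha}$, up to logarithms. The new estimate here is Lemma \ref{mult}, which bounds this number by an $L^4$ modulus of continuity and loses only one logarithm. Its proof adapts the truncation argument of Cwikel \cite{Cw}. We also use the partial smoothing of \cite{PPU}, the norms and averages of \cite{HT,Hab}, and the periodic setting of H\"ahner \cite{Hah}.

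Two limitations should be noted. We do not prove that the density is determined, for $s<1$, with no hypothesis on the bulk modulus. Moreover, $W^{1/2,4}$ does not allow $\varrho$ itself to jump across a hypersurface, and we do not claim that it is the largest class in which the sound speed is determined.

The paper is organized as follows. Section 2 treats the forward problem. Section 3 replaces the Schr\"odinger operator by a form which depends on a scale, and Section 4 estimates this form. The CGO solutions are built in Section 5. Section 6 contains the uniqueness theorems for potentials, from which the acoustic result is deduced in Section 7.

\section{The forward problem.}
Let $B_r=\{|x|<r\}$. After a dilation, all the media under consideration are homogeneous outside $\overline B_{1/2}$. We write
$$
L_{\gamma,V}=-\nabla\!\cdot\!\gamma\nabla+\gamma V,
$$
so that \eqref{ac} reads $Lu=0$ with $L=L_{1/\varrho,\,-\omega^2/v^2}$. Put $L_0=-\Delta-\omega^2$. Solutions are weak solutions, and dualities are bilinear. The next lemma does not use unique continuation inside the medium.

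\begin{lemma}\label{fwd}
Let $u^i\in H^1(B_1)$ solve $L_0u^i=0$. Then $Lu^s=(L_0-L)u^i$ has an outgoing solution $u^s\in H^1_{loc}(\RE^n)$. It is unique outside $\overline B_{1/2}$, and $u^i\mapsto u^s$ is continuous into $H^1(B_3\setminus\overline B_{1/2})$.
\end{lemma}
\begin{proof}
The right-hand side belongs to $H^{-1}$ and is supported in $\overline B_{1/2}$. The exterior Dirichlet-to-Neumann map turns the problem into a variational one on $H^1(B_3)$, with a symmetric bilinear form which is Fredholm of index zero (see e.g. \cite{McL}). The coefficients are real, so an element $w$ of the kernel carries no flux. By Rellich's lemma and analyticity, $w$ vanishes outside $\overline B_{1/2}$. Hence
$$\langle(L_0-L)u^i,w\rangle=\langle L_0u^i,w\rangle-\langle Lw,u^i\rangle=0 .$$
The Fredholm alternative gives a solution, unique and continuous modulo the kernel.
\end{proof}

For $u^i=e^{i\omega\hat\xi\cdot x}$, the far-field pattern is defined by
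$$u^s(x)=|x|^{-(n-1)/2}e^{i\omega|x|}\big(u^\infty_{\varrho,v}(\omega,\hat\xi,\hat x)+O(|x|^{-1})\big),\qquad \hat x=x/|x| .$$

\begin{definition}
Let $\gamma_j=e^{2h_j}$, with $h_j$ real, bounded and supported in $\overline B_{1/2}$. Let $V_1,V_2\in L^\infty(\RE^n;\CO)$ agree outside $\overline B_{1/2}$. We write $(\gamma_1,V_1)\prec(\gamma_2,V_2)$ if every $u_1\in H^1(B_3)$ with $L_{\gamma_1,V_1}u_1=0$ agrees on $B_3\setminus B_1$ with some $u_2\in H^1(B_3)$ such that $L_{\gamma_2,V_2}u_2=0$.
\end{definition}

\begin{lemma}\label{transfer}
If $u^\infty_{\varrho_1,v_1}(\omega,\cdot,\cdot)=u^\infty_{\varrho_2,v_2}(\omega,\cdot,\cdot)$, then $(1/\varrho_1,-\omega^2/v_1^2)\prec(1/\varrho_2,-\omega^2/v_2^2)$.
\end{lemma}
\begin{proof}
Given $u_1$, the distribution $L_0u_1$ is supported in $\overline B_{1/2}$. Let $u_1^s$ be the outgoing solution of $L_0u_1^s=L_0u_1$. Then $u^i=u_1-u_1^s$ solves $L_0u^i=0$ in $B_3$, and $u_1^s$ is a scattered field for $u^i$ in the first medium. Let $u^s_2$ be one in the second medium. By its expansion in spherical waves, $u^i$ is a limit in $H^1(B_1)$ of linear combinations of plane waves. For plane waves the two scattered fields agree outside $\overline B_{1/2}$, by Rellich's lemma. By Lemma \ref{fwd} so do $u_1^s$ and $u_2^s$, and we take $u_2=u^i+u_2^s$.
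\end{proof}

\section{The connection with Schr\"odinger operators at a fixed scale.}
From now on $h_1,h_2\in W^{1/2,4}(\RE^n)$. Put
$$\varpi_p(h,K)=\sup_{|y|\le1/K}\|h(\cdot+y)-h\|_p .$$
For $h\in W^{1/2,4}$ one has $\sum_{m\ge1}4^m\varpi_4(h,2^m)^4<\infty$. Since $\sum1/m=\infty$, there is a sequence of powers of two, $4\le T\to\infty$, along which
\begin{equation}\label{seq}
T^2\log T\,\big(\varpi_4(h_1,T)+\varpi_4(h_2,T)\big)^4\to0 .
\end{equation}
All limits below are taken along this sequence.

A \emph{$K$-kernel} is a real measure $\sigma$ supported in $\overline B_{1/K}$, with integral zero and with total variation bounded by a fixed constant. It satisfies $\|\sigma*h\|_p\lesssim\varpi_p(h,K)$. Fix a radial function $0\le\psi\in C_c^\infty(B_{1/4})$ with integral one, and set
$$\varphi=\psi*\psi,\qquad\phi=2\varphi-\varphi*\varphi,\qquad\psi_K=K^n\psi(K\,\cdot),$$
with $\varphi_K,\phi_K$ defined likewise. For $h=h_1$ or $h=h_2$ define
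$$
\beta=\phi_T*h,\quad W=\nabla\beta,\quad g=e^{2(h-\beta)},\quad a=g-1,\quad\vartheta=|h-\beta|+|W|/T .
$$
Then $\beta$ and $\vartheta$ are supported in $B_1$, the functions $g^{\pm1}$ and $\vartheta$ are uniformly bounded, and $\|\vartheta\|_p\lesssim\varpi_p(h,T)$.

Let $Q=(-\pi,\pi)^n$, $\tau\in[T,2T]$ and $D_\pm=\tau^{-1}\nabla\pm e_1$. For $f,f'\in H^1(Q)$ put
$$
\V^\pm(f,f')=\int_Q\tau^{-2}\big(\Delta\beta+|W|^2+gV\big)ff'+\int_Qa\,\big(D_\pm f-\tau^{-1}Wf\big)\cdot\big(D_\mp f'-\tau^{-1}Wf'\big).
$$
Thus $\V^+(f,f')=\V^-(f',f)$. If $u=e^{\pm\tau x_1-\beta}f$ and $u'=e^{\mp\tau x_1-\beta}f'$, one integration by parts gives
\begin{equation}\label{liou}
\tau^{-2}\int_Q\gamma\,(\nabla u\cdot\nabla u'+Vuu')=\int_QD_\pm f\cdot D_\mp f'+\V^\pm(f,f').
\end{equation}
We use the Fourier transform $\hat c(k)=\int c\,e^{-ik\cdot x}dx$.

\begin{lemma}\label{types}
Up to bounded scalar factors, $\V^\pm$ is a finite sum of terms $\int c\,(\partial f)(\partial'f')$, where $\partial,\partial'\in\{1,\tau^{-1}\partial_1,\dots,\tau^{-1}\partial_n\}$ and $c$ is independent of $\tau$ and of one of three types:
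$$
{\rm(L)}\ \ c=h-\beta\ \text{ or }\ c=T^{-2}\Delta\beta,\qquad{\rm(Q)}\ \ |c|\lesssim\vartheta^2,\qquad{\rm(S)}\ \ |c|\lesssim T^{-2}.
$$
A coefficient of type {\rm(L)} is a finite sum of functions $\sigma*F$, where $\sigma$ is a $T$-kernel, $F$ is supported in $B_1$, and $\|F\|_p\lesssim\varpi_p(h,T)$ for all $p$. It also satisfies $|\hat c(k)|\lesssim\min(1,|k|/T)^2|\hat h(k)|$.
\end{lemma}
\begin{proof}
The first assertion follows from $a=2(h-\beta)+O(\vartheta^2)$. With $\sigma_0=\delta_0-\varphi_T$ and $\sigma_i=T^{-1}\partial_i\psi_T$, the others follow from
$$h-\beta=\sigma_0*\sigma_0*h,\qquad T^{-2}\Delta\beta=\sum_{i=1}^n\sigma_i*\sigma_i*(2h-\varphi_T*h).$$
\end{proof}

\section{Estimates on subspaces of small codimension.}
We expand functions on $Q$ in the orthonormal basis $(2\pi)^{-n/2}e^{i\xi\cdot x}$, $\xi\in\Gamma=\ZE^n+e_1/2$. Notice that $\Gamma=-\Gamma$. The operator $P_\pm=-D_\pm\cdot D_\pm$ has symbol $|\xi|^2/\tau^2-1\mp2i\xi_1/\tau$. Let $d(\xi)$ be the modulus of this symbol. It is even, independent of the sign, and at least $1/(2T)$ on $\Gamma$. Let $\lambda(\xi)$ be the smallest integer power of two which is at least $\min(d(\xi),1)$. We use the Hilbert spaces with norms
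$$
\|f\|_X^2=\sum_{\xi\in\Gamma}d(\xi)|f_\xi|^2,\qquad\|f\|_Y^2=\sum_{\xi\in\Gamma}\lambda(\xi)|f_\xi|^2,
$$
and their duals $X^*,Y^*$. As a set, $X$ is the space of quasi-periodic $H^1$ functions. The map $P_\pm:X\to X^*$ is unitary and, for $\partial$ as in Lemma \ref{types},
\begin{equation}\label{XY}
\|f\|_2\lesssim T^{1/2}\|f\|_Y,\qquad\|\partial f\|_Y\lesssim\|f\|_X .
\end{equation}
Let $\Pi_\mu$ be the projection onto the frequencies with $\lambda(\xi)=\mu$. There are $O(\log T)$ values of $\mu$. Let $\HI\le\Pi_1$ be the projection onto $|\xi|>\Lambda T$, where the constant $\Lambda\ge4$ is fixed in Lemma \ref{apriori}.

We now choose $\tau$ uniformly in $[T,2T]$ and, independently, a rotation $O$ according to Haar measure; $\EX$ denotes the expectation. \emph{All coefficients are composed with $O$}, which preserves the relation $\prec$. We omit $O$ from the notation; Fourier transforms always refer to the unrotated functions. Constants and $o(\cdot)$ terms are uniform in $(O,\tau)$.

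\begin{definition}
A statement holds \emph{for most} $f$ in a linear space if it holds on a subspace, depending on $(T,O,\tau)$, whose codimension is at most a measurable function $\kappa$ with $\EX\kappa=o(T^{n-2})$.
\end{definition}

This notion is stable under finite intersections and under taking preimages by linear maps. An operator $B$ has at most $t^{-2}\|B\|_\HS^2$ singular values greater than $t$. Therefore
\begin{equation}\label{most}
\|A\|\lesssim t,\quad\EX\|B\|^2_\HS=o(t^2T^{n-2})\quad\Longrightarrow\quad\|(A+B)f\|\lesssim t\|f\|\ \text{ for most }f.
\end{equation}

For a distribution $c$ supported in $\overline B_2$ put $c^*(k)=\sup\{|\hat c(k+\zeta)|^2:\zeta\in\CO^n,\ |\zeta|\le n\}$. Inserting a cutoff shows that $(c^*)^{1/2}\lesssim|\hat c|*\langle\cdot\rangle^{-N}$ for every $N$. Hence, for each real $m$,
\begin{equation}\label{star}
\int\langle k\rangle^{2m}c^*(k)\,dk\lesssim\|c\|_{H^m}^2 .
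\end{equation}
Let $\Omega_\mu=\{\xi\in\RE^n:d(\xi)\le\mu\}$.

\begin{lemma}\label{avg}
Let $\Gamma_1,\Gamma_2$ be translates of $\ZE^n$, let $1/(2T)\le\mu,\nu\lesssim1$, and let $c$ be supported in $\overline B_2$. Then $\#(\Gamma_1\cap\Omega_\mu)\lesssim T^n\mu^2$ and
$$
\EX\sum_{\xi\in\Gamma_1\cap\Omega_\mu}\ \sum_{\xi'\in\Gamma_2\cap\Omega_\nu}\ \sup_{|\theta|\le1}\big|\hat c\big(O(\xi-\xi'+i\theta e_1)\big)\big|^2\lesssim T^n\mu^2\int\min\Big(1,\frac{\nu T}{\langle k\rangle}\Big)^2c^*(k)\,dk .
$$
If $\xi'$ ranges over all of $\Gamma_2$, the bound holds with the minimum replaced by $1$.
\end{lemma}
\begin{proof}
The set $\tau^{-1}\Omega_\nu$ is independent of $\tau$ and lies within distance $C\nu$ of the $(n-2)$-dimensional sphere $\{|y|=1,\ y_1=0\}$. So its measure is $O(\nu^2)$, and its intersection with any ball of radius $t$ has measure $O(t^n\min(1,\nu/t)^2)$. The unit cube centered at a point of $\Omega_\mu$ lies in $\Omega_{C\mu}$. This gives the counting bound.

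Each summand is at most $c^*(O(\zeta-\zeta'))$ for all $\zeta,\zeta'$ in the unit cubes centered at $\xi,\xi'$. This proves the last assertion, and it bounds the restricted sum by
$$\int c^*(k)\,\tau^n\,\big|\{y\in\tau^{-1}\Omega_{C\mu}:\ y-O^{-1}k/\tau\in\tau^{-1}\Omega_{C\nu}\}\big|\,dk .$$
For $k\ne0$, the random vector $O^{-1}k/\tau$ lies in the ball of radius $t=|k|/T$ and has density $O(t^{-n})$. For fixed $y$, the second condition therefore has probability $O(\min(1,\nu/t)^2)$. Integrate in $y$. Since $\nu T\ge1/2$, we may replace $|k|$ by $\langle k\rangle$.
\end{proof}

For a bounded function $c$ define $M_c=c-\HI c\,\HI:Y\to Y^*$.

\begin{lemma}\label{mult}
{\rm(i)} One has $\|M_c\|\lesssim T\|c\|_\infty$.

{\rm(ii)} If $c$ is supported in $\overline B_2$, then $\EX\|M_c\|_\HS^2\lesssim T^n\log T\,\|c\|_2^2$.

{\rm(iii)} Let $2\le K\le T$, let $\sigma$ be a $K$-kernel, and let $F$ be bounded and supported in $\overline B_1$. For every $t>0$ one can write $M_{\sigma*F}=A+B$ with
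$$\|A\|\lesssim t,\qquad\EX\|B\|^2_\HS\lesssim t^{-2}\,T^n\log T\,(T/K)^2\,\|F\|_4^4 .$$
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{XY}. Put $m_\nu(k)=\min(1,\nu+\nu T/\langle k\rangle)$. For $\mu\le\nu$, Lemma \ref{avg} gives
\begin{equation}\label{block}
\EX\|\Pi_\mu M_c\Pi_\nu\|_\HS^2=\EX\|\Pi_\nu M_c\Pi_\mu\|_\HS^2\lesssim T^n\,\frac\mu\nu\int m_\nu^2\,c^* ,
\end{equation}
the norms being those of operators from $Y$ to $Y^*$. When $\nu=1$ we use the last assertion of that lemma. It applies also for $\mu=\nu=1$, because each nonzero matrix element of $M_c$ has one of its frequencies in $\{|\xi|\le\Lambda T\}\subset\Omega_C$. Since $\sum_{\mu\le\nu}\mu/\nu\lesssim\log T$, part (ii) follows from \eqref{star}.

For (iii), truncate $F$ at a level which depends on the block:
$$F^\flat_{\mu\nu}=F\,\mathbf 1_{\{|F|\le t\sqrt{\mu\nu}\}},\qquad F^\sharp_{\mu\nu}=F-F^\flat_{\mu\nu}.$$
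Set $A=\sum\Pi_\mu M_{\sigma*F^\flat_{\mu\nu}}\Pi_\nu$ and $B=\sum\Pi_\mu M_{\sigma*F^\sharp_{\mu\nu}}\Pi_\nu$. At every point, the rows and columns of the matrix $(\mu\nu)^{-1/2}|F^\flat_{\mu\nu}|$ are geometric progressions with sum at most $4t$. By Schur's test,
$$\sum_{\mu,\nu}|F^\flat_{\mu\nu}(x-y)|\,|\Pi_\nu f(x)|\,|\Pi_\mu f'(x)|\le4t\Big(\sum_\nu\nu|\Pi_\nu f(x)|^2\Big)^{1/2}\Big(\sum_\mu\mu|\Pi_\mu f'(x)|^2\Big)^{1/2}.$$
Integration against $dx\,d|\sigma|(y)$ gives the bound $Ct\|f\|_Y\|f'\|_Y$. The only remaining part of $A$ is $-\HI(\sigma*F^\flat_{11})\HI$, whose norm is also $O(t)$. Thus $\|A\|\lesssim t$.

Since $\sigma$ has integral zero, $|\hat\sigma(k+\zeta)|\lesssim\min(1,\langle k\rangle/K)$ for $|\zeta|\le n$. Moreover $m_\nu(k)\min(1,\langle k\rangle/K)\le2\nu T/K$. By \eqref{block} and \eqref{star},
$$
\EX\|B\|_\HS^2\lesssim T^n\Big(\frac TK\Big)^2\sum_{\mu,\nu}\mu\nu\,\|F^\sharp_{\mu\nu}\|_2^2=T^n\Big(\frac TK\Big)^2\int|F|^2\sum_{\mu\nu<|F|^2/t^2}\mu\nu .
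$$
For each $\mu$, the sum over $\nu$ is at most $2|F|^2/t^2$. This proves (iii).
\end{proof}

We regard $\V^\pm$ as an operator with values in $X^*$, and drop the sign when it plays no role.

\begin{lemma}\label{apriori}
If $\Lambda$ is large enough, then for most $f\in X$
$$
\|(\V-\HI\V\HI)f\|_{X^*}\le o(1)\,\|f\|_X,\qquad\|f\|_X\lesssim\|(P+\V)f\|_{X^*}.
$$
Moreover $\|\HI\V\HI\|\lesssim1$, and $P+\V:X\to X^*$ is Fredholm of index zero.
\end{lemma}
\begin{proof}
By \eqref{XY}, the first estimate reduces to the same one for $M_c:Y\to Y^*$, with $c$ as in Lemma \ref{types}. Let $\epsilon$ be the sum of $1/T$ and the quantity in \eqref{seq}, and let $t=\epsilon^{1/8}$. Apply Lemma \ref{mult}(i) to type (S), part (ii) to type (Q), and part (iii) with $K=T$ to type (L). In each case $M_c=A+B$ with $\|A\|\lesssim t$ and $\EX\|B\|_\HS^2\lesssim\epsilon t^{-2}T^{n-2}$. Now use \eqref{most}.

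The coefficients are bounded and $\|\partial\HI f\|_2\lesssim\|f\|_X$, so $\|\HI\V\HI\|\lesssim1$. By \eqref{liou},
$$
{\rm Re}\,\langle(P+\V)f,\bar f\rangle=\int_Qg\,\Big(\tau^{-2}|\nabla f-Wf|^2-|f|^2+\tau^{-2}\,{\rm Re}\,V\,|f|^2\Big).
$$
This is a G\aa rding inequality, and it gives the Fredholm property. Since $|W|\lesssim T$, the right-hand side is $\gtrsim\|f\|_X^2$ when $f=\HI f$ and $\Lambda$ is large. The block diagonal operator $P+\HI\V\HI$ therefore has a uniformly bounded inverse, and the second estimate follows from the first.
\end{proof}

\section{Complex geometrical optics solutions.}
Let $\K=\{k\in\ZE^{n-1}:\tau\le|k|<\tau+1\}$. The points $(0,k)$, $k\in\K$, lie in $\Omega_{3/T}$, so $\#\K\lesssim T^{n-2}$. Writing $x=(x_1,x')$, put
$$
f_k^\pm=e^{\pm((|k|-\tau)x_1+ik\cdot x')},\qquad f_z^\pm=\sum_{k\in\K}z_kf_k^\pm,\quad z\in\CO^\K .
$$
Then $e^{\pm\tau x_1}f_z^\pm$ is harmonic. The $f_k^\pm$ are uniformly bounded and orthogonal on $Q$, so $\|f_z\|_2\lesssim|z|$, the Euclidean norm of $z$. Each operator $\partial$ of Lemma \ref{types} multiplies $f_k$ by a bounded scalar.

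Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. Then $\|P(\chi f_z)\|_2=\|[P,\chi]f_z\|_2\lesssim|z|/T$. From this and \eqref{XY} we get
\begin{equation}\label{free}
\|\chi f_z\|_X\lesssim T^{-1/2}|z|,\qquad\|\HI\chi f_z\|_X\lesssim T^{-1}|z|,\qquad\|\V f_z-\V(\chi f_z)\|_{X^*}\lesssim T^{-3/2}|z| .
\end{equation}

\begin{theorem}\label{cgo}
Let $(\gamma_1,V_1)\prec(\gamma_2,V_2)$ and fix a sign. For most $z\in\CO^\K$ there are $r_1,r_2\in X$, depending linearly on $z$, such that $r_1-r_2$ is supported in $\overline B_1$ and
\begin{equation}\label{rem}
(P+\V_j)r_j=-\V_jf_z,\qquad\|r_j\|_X\lesssim\|\V_jf_z\|_{X^*}\le o(T^{-1/2})\,|z| .
\end{equation}
In particular $\|r_j\|_2\le o(1)|z|$, and $u_j=e^{\pm\tau x_1-\beta_j}(f_z+r_j)$ solves $L_{\gamma_j,V_j}u_j=0$ in $B_3$.
\end{theorem}
\begin{proof}
Let $S$ be the space of pairs $(z,r_1)\in\CO^\K\times X$ which solve the equation in \eqref{rem} for $j=1$. It is the kernel of a Fredholm operator of index $\#\K$, so $\#\K\le\dim S<\infty$. By \eqref{liou}, each such pair gives a solution $u_1$ in $B_3$. Choose the corresponding $u_2$ for a basis of $S$ and extend linearly. Set
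$$r_2=r_1+e^{\mp\tau x_1}\big(e^{\beta_2}u_2-e^{\beta_1}u_1\big).$$
The added term is supported in $\overline B_1$, so $r_2\in X$. To verify the equation for $j=2$, split a test function as $\chi f'+(1-\chi)f'$. For the first part use $L_{\gamma_2,V_2}u_2=0$. For the second part the two equations coincide.

By Lemma \ref{apriori}, $\|r_j\|_X\lesssim\|\V_jf_z\|_{X^*}$ holds for both $j$ on a subspace of $S$ of codimension at most $\kappa$, with $\EX\kappa=o(T^{n-2})$. On that subspace $(z,r_1)\mapsto z$ is injective. Its image has dimension at least $\#\K-\kappa$, so it consists of most $z$. Finally, the same lemma and \eqref{free} give, for most $z$,
$$\|\V_jf_z\|_{X^*}\le o(1)\|\chi f_z\|_X+C\|\HI\chi f_z\|_X+CT^{-3/2}|z|\le o(T^{-1/2})|z| .$$
\end{proof}

The following refinement is needed only for the density.

\begin{lemma}\label{source}
{\rm(a)} If $h\in H^1$, then $\|\V f_z\|_{X^*}\le o(T^{-1})|z|$ for most $z$.

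{\rm(b)} If $h\in W^{s,2/s}$ with $1/2<s\le1$, there is $\eta>0$ such that $\|\V f_z\|_{X^*}\lesssim T^{-1/2-\eta}|z|$ for most $z$.
\end{lemma}
\begin{proof}
It suffices to bound $\|cf_z\|_{Y^*}$ for $c$ as in Lemma \ref{types}. Type (S) contributes $O(T^{-3/2})|z|$. For the other types we use Lemma \ref{avg} with $\mu=3/T$, and the inequality $\sum_\nu\nu^{-1}m_\nu(k)^2\lesssim1+T/\langle k\rangle$. They give
$$
\EX\sum_{k\in\K}\|cf_k\|_{Y^*}^2\lesssim T^{n-2}N(c)^2,\qquad N(c):=\|c\|_2+T^{1/2}\|c\|_{H^{-1/2}} .
$$
By \eqref{most}, $\|cf_z\|_{Y^*}\lesssim t|z|$ for most $z$ whenever $N(c)=o(t)$. For type (L),
\begin{equation}\label{NL}
N(c)^2\lesssim\int\min(1,|k|/T)^3\,|\hat h(k)|^2\,dk\lesssim\varpi_2(h,T)^2 .
\end{equation}

(b) Choose $p<4$ with $p\ge\max(2/s,4n/(n+1))$, and write $2/p=1/2+2\eta$. As $h$ is bounded and compactly supported, $\varpi_q(h,T)\lesssim T^{-2/p}$ for all $q\le p$. So $N(c)\lesssim T^{-1/2-2\eta}$ for type (L). For type (Q), the embedding $L^{2n/(n+1)}\subset H^{-1/2}$ gives
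$$N(c)\lesssim\|\vartheta\|_4^2+T^{1/2}\|\vartheta\|^2_{4n/(n+1)}\lesssim T^{-1/2-2\eta}.$$

(a) The integral in \eqref{NL} is now $o(T^{-2})$ by dominated convergence, which settles type (L). Let $c$ be of type (Q). The part of $c$ where $\vartheta\le T^{-7/8}$ contributes $O(T^{-5/4})|z|$. The rest equals $\vartheta'c'$, where $\vartheta'=\vartheta\,\mathbf1_{\{\vartheta>T^{-7/8}\}}$ and $|c'|\lesssim\vartheta'$. Since $T\vartheta\to|\nabla h|$ in $L^2$, we have $\|\vartheta'\|_2=o(1/T)$. From $\sum_k\|c'f_k\|_2^2\lesssim T^{n-2}\|\vartheta'\|_2^2$ we obtain $\|c'f_z\|_2\le o(1/T)|z|$ for most $z$. The operator $\HI\vartheta':L^2\to Y^*$ is uniformly bounded, and
$$\|(1-\HI)\vartheta'\|_\HS^2\lesssim\|\vartheta'\|_2^2\sum_{|\xi|\le\Lambda T}\lambda(\xi)^{-1}\lesssim T^n\|\vartheta'\|_2^2=o(T^{n-2}).$$
Hence $\|\vartheta'G\|_{Y^*}\lesssim\|G\|_2$ for most $G\in L^2(Q)$. Apply this to $G=c'f_z$.
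\end{proof}

\section{Uniqueness for potentials.}
Let $Z$ be the space of sums $c_1+c_2$, where $c_1\in H^{-1}$ and $c_2\in L^1$ are supported in $\overline B_1$, with the norm $\inf(\|c_1\|_{H^{-1}}+\|c_2\|_1)$. We first prove a discrete version of the trace norm test of \cite{CJLT1,CJLT2}.

\begin{lemma}\label{test}
Let $q_T\to q$ in $Z$. If $|\langle q_T,f_z^+f^-_{z'}\rangle|\le o(1)|z||z'|$ for most $z$ and most $z'$, then $q=0$.
\end{lemma}
\begin{proof}
For $c\in Z$ consider the matrix
$$\RM(c)_{kl}=\langle c,f_k^+f_l^-\rangle=\hat c\big(O\,(i(|k|-|l|),\,l-k)\big),\qquad k,l\in\K .$$
Lemma \ref{avg} with $\mu=\nu=3/T$ gives $\EX\|\RM(c)\|_\HS^2\lesssim T^{n-2}\|c\|_{H^{-1}}^2$. If $c\in L^1$, then $\RM(c)$ is an integral of matrices of rank one, and its trace norm is $O(T^{n-2}\|c\|_1)$. Consequently
$$\EX\|\RM(c)\|_{\rm tr}\lesssim T^{n-2}\|c\|_Z .$$
By hypothesis there are orthogonal projections $E,E'$ of corank at most $\kappa$, with $\EX\kappa=o(T^{n-2})$, such that $\|E\,\RM(q_T)E'\|=o(1)$. Given $\epsilon>0$, choose $c\in H^{-1}\cap Z$ with $\|q-c\|_Z\le\epsilon$. The matrix $\RM(c)-E\,\RM(c)E'$ has rank at most $2\kappa$, so
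$$\|\RM(q)\|_{\rm tr}\le\|\RM(q-c)\|_{\rm tr}+\|\RM(q_T-c)\|_{\rm tr}+C\kappa^{1/2}\|\RM(c)\|_\HS+o(1)\,\#\K .$$
Taking expectations and then letting $\epsilon\to0$, we find $\EX\|\RM(q)\|_{\rm tr}=o(T^{n-2})$.

Let $e\in\ZE^{n-1}$ be a unit vector. The trace norm dominates $\sum_k|\RM(q)_{k,k+e}|$. Put $\theta_k=|k|-|k+e|$. For $T+1\le|k|\le2T$ we have $\theta_k=-\hat k\cdot e+O(1/T)$, and both $k$ and $k+e$ belong to $\K$ with probability $(1-|\theta_k|)/T$. Passing to the limit in the Riemann sum,
$$\int_{SO(n)}\int_{\{y\in\RE^{n-1}:\,1\le|y|\le2\}}(1-|\hat y\cdot e|)\,\big|\hat q\big(O(-i\,\hat y\cdot e,\,e)\big)\big|\,dy\,dO=0 .$$
As $n-1\ge2$, it follows that $\hat q(O(i\theta,e))=0$ for all $O$ and all $\theta\in(-1,1)$, hence for all $\theta\in\CO$. The entire function $\hat q$ therefore vanishes on $\{\xi\in\RE^n:|\xi|\ge1\}$, and $q=0$.
\end{proof}

\begin{theorem}\label{diff}
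Let $h_1,h_2\in W^{1/2,4}$. If $(\gamma_1,V_1)\prec(\gamma_2,V_2)$ and $(\gamma_1,V_1')\prec(\gamma_2,V_2')$, then
$$V_1-V_1'=V_2-V_2' .$$
\end{theorem}
\begin{proof}
Put $U_j=V_j-V_j'$. For most $z$, let $u_j$ be given by Theorem \ref{cgo} for $V_j$ and the sign $+$. For most $z'$, let $u_j'$ be given for $V_j'$ and the sign $-$. Test the equation of $u_j$ with $\chi u_j'$, that of $u_j'$ with $\chi u_j$, and subtract:
$$\int\chi\,\gamma_jU_j\,u_ju_j'=\int\nabla\chi\cdot(u_j\nabla u_j'-u_j'\nabla u_j).$$
Outside $B_1$ neither the solutions nor the coefficients depend on $j$. So the number
$$\int_{B_1}\gamma_jU_j\,u_ju_j'=\int_{B_1}g_jU_j\,(f_z^++r_j)(f_{z'}^-+r_j')$$
is the same for $j=1,2$. Since $\|r_j\|_2\le o(1)|z|$ and $\|r_j'\|_2\le o(1)|z'|$, Lemma \ref{test} applies to $q_T=g_1U_1-g_2U_2$. This function is supported in $B_1$ and converges to $U_1-U_2$ in $L^1$.
\end{proof}

\begin{remark}
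If $(\gamma_1,V_1)\prec(\gamma_2,V_2)$, we may take $V_j'=\overline V_j$ and obtain ${\rm Im}\,V_1={\rm Im}\,V_2$. If $\gamma_1=\gamma_2$, we may take $V_j'=0$ and obtain $V_1=V_2$. Consider the operator $-\nabla\!\cdot\!\gamma\nabla+\mu_a+i\omega$ of optical tomography, with coefficients known outside $\overline B_{1/2}$ as above. These two facts show that one modulation frequency $\omega>0$ determines both $\log\gamma\in W^{1/2,4}\cap L^\infty$ and the bounded real absorption $\mu_a$.
\end{remark}

\begin{theorem}\label{cond}
Let $(\gamma_1,V)\prec(\gamma_2,V)$ and put $b=h_1-h_2$. Then $\gamma_1=\gamma_2$ in each of the following cases:
\begin{enumerate}
\item[{\rm(a)}] $h_1,h_2\in H^1$;
\item[{\rm(b)}] $h_1\in W^{s,2/s}$ for some $1/2<s\le1$, and $b\in C^{1,1}$.
\end{enumerate}
\end{theorem}
For $V=0$, case (a) is due to \cite{CJLT2}; we include it to cover positive frequencies.
\begin{proof}
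In case (b) we take $\beta_2=\beta_1-b$ in place of $\phi_T*h_2$. Then $g_1=g_2=:g$, $a_1=a_2=:a$ and $W_2=W_1-\nabla b$. The coefficients of $\V_2$ differ from those of $\V_1$ by $O(\vartheta_1/T+T^{-2})=O(\vartheta_1^2+T^{-2})$. They are thus of the types (L), (Q), (S) associated with $h_1$, and Sections 4 and 5 apply without change.

Put $\D=\V_1^+-\V_2^+$, $f=f_z^+$ and $f'=\chi f_{z'}^-$. Let $r_1,r_2$ be given by Theorem \ref{cgo}. As $r_1-r_2$ is supported in $\overline B_1$, where $P_-f'=0$, we have $\langle P_+(r_1-r_2),f'\rangle=0$. By \eqref{rem},
\begin{equation}\label{ident}
-\D(f,f')=\V_1^+(r_1,f')-\V_2^+(r_2,f')=\D(r_1,f')+\V_2^+(r_1-r_2,f').
\end{equation}
Since $2\nabla w\cdot\nabla w'=\Delta(ww')$ for harmonic $w,w'$, we have $\tau^2\D(f,f')=\langle q_T,f_z^+f_{z'}^-\rangle$, where
$$q_T=q_{1,T}-q_{2,T},\qquad q_{j,T}=\Delta\beta_j+\tfrac12\Delta a_j+\nabla\!\cdot\!(a_jW_j)+g_j|W_j|^2+g_jV .$$
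In each case we show that \eqref{ident} is $o(T^{-2})|z||z'|$ for most $z,z'$, and that $q_T$ converges in $Z$ to
$$q=\Delta b+\nabla b\cdot\nabla h_+,\qquad h_+=h_1+h_2 .$$
Lemma \ref{test} then gives $q=0$.

(a) By \eqref{free}, \eqref{rem} and Lemma \ref{source}(a),
$$|\V_j^+(r_j,f')|\le\|r_j\|_X\|\V_j^-f'\|_{X^*}\le o(T^{-2})|z||z'| .$$
Moreover $\beta_j\to h_j$ and $a_j\to0$ in $H^1$. As $a_j$ is bounded, $a_jW_j\to0$ in $L^2$ and $g_j|W_j|^2\to|\nabla h_j|^2$ in $L^1$. So $q_T\to q$ and $q=0$. Testing with $be^{h_+}\in H^1\cap L^\infty$ gives $\int e^{h_+}|\nabla b|^2=0$, whence $b=0$.

(b) We first claim that
\begin{equation}\label{Dsmall}
\|\D w\|_{X^*}\lesssim T^{-1}(\log T)^2\,\|w\|_X\quad\text{for most }w\in X .
\end{equation}
Up to terms which are $O(1/T)$ in $L^\infty$, the coefficients of $T\D$ are $a\nabla b$ and $T^{-1}g\,\nabla b\cdot W_1$. Put $F=h_1\nabla b\in W^{1/2,4}\cap L^\infty$. Since $\nabla b$ is Lipschitz,
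$$(h_1-\beta_1)\nabla b=F-\phi_T*F+O(1/T),\qquad\nabla b\cdot W_1=\nabla\!\cdot\!(\phi_T*F)+O(1).$$
So the coefficients of $T\D$ are uniformly bounded, and they are combinations of $O(1/T)$ terms, terms of type (Q), $F-\phi_T*F$, and $T^{-1}\nabla\!\cdot\!(\phi_T*F)$. The first three kinds are bounded for most vectors by Lemma \ref{mult}, as in Lemma \ref{apriori}; note that $\varpi_4(F,T)\lesssim\varpi_4(h_1,T)+1/T$. For the last one, telescope over $K=2,4,\dots,T/2$, using
$$\phi_{2K}-\phi_K=(\psi_{2K}+\psi_K)*(\psi_{2K}-\psi_K)*(2\delta_0-\varphi_{2K}-\varphi_K).$$
The initial term is $O(1/T)$. The $K$-th term is a sum of $n$ functions $\sigma*G$, where $\sigma=K^{-1}\partial_i(\psi_{2K}+\psi_K)$ is a $K$-kernel, $G$ is supported in $\overline B_1$, and
$$\|G\|_4\lesssim(K/T)\,\varpi_4(F,K)\lesssim K^{1/2}/T .$$
By Lemma \ref{mult}(iii) with $t=\log T$, the operator $M_{\sigma*G}$ is $O(\log T)$ on a subspace of codimension at most $t^{-2}\|B\|_\HS^2$, and this has expectation $O(T^{n-2}/(\log T)^3)$. Summing over $K$ proves \eqref{Dsmall}.

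Now $(P_++\V_2^+)(r_1-r_2)=-\D(\chi f+r_1)$. By Lemma \ref{apriori}, \eqref{free}, \eqref{rem} and \eqref{Dsmall},
$$\|r_1-r_2\|_X\lesssim T^{-3/2}(\log T)^2|z|$$
for most $z$. Lemma \ref{source}(b) gives $\|r_1\|_X\lesssim T^{-1/2-\eta}|z|$ and $\|\V_2^-f'\|_{X^*}\lesssim T^{-1/2-\eta}|z'|$, and \eqref{free} gives $\|f'\|_X\lesssim T^{-1/2}|z'|$. Both terms in the last member of \eqref{ident} are therefore $O(T^{-2-\eta}(\log T)^2)|z||z'|$.

In the present case
$$q_T=\Delta b+\nabla\!\cdot\!(a\nabla b)+g\,\nabla b\cdot(2W_1-\nabla b).$$
Here $a\to0$ in $L^2$ and $\|aW_1\|_1\lesssim T\varpi_2(h_1,T)^2\to0$. Also, $\nabla b\cdot W_1=\nabla\!\cdot\!(\beta_1\nabla b)-\beta_1\Delta b$ converges in $H^{-1}$ to $\nabla\!\cdot\!(h_1\nabla b)-h_1\Delta b$, which is the meaning of $\nabla b\cdot\nabla h_1$. So $q_T\to q$, and $\nabla b\cdot\nabla h_+=-\Delta b$.

The commutator lemma \cite[Lemma II.1]{DL} states that, for a Lipschitz vector field $\mathbf b$ and a bounded function $w$, one has $\psi_T*(\mathbf b\cdot\nabla w)-\mathbf b\cdot\nabla(\psi_T*w)\to0$ in $L^1_{loc}$. It follows that
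$$\nabla\!\cdot\!\big(e^{\psi_T*h_+}\nabla b\big)=e^{\psi_T*h_+}\big(\Delta b+\nabla b\cdot\nabla(\psi_T*h_+)\big)\to0\quad\text{in }L^1 .$$
Testing with $b$ gives $\int e^{h_+}|\nabla b|^2=0$, and again $b=0$.
\end{proof}

\section{Uniqueness for the sound speed and the density.}
We can now prove the result announced in the introduction.

\begin{theorem}\label{main}
Let $n\ge3$, and let $(\varrho_1,v_1)$, $(\varrho_2,v_2)$ be media with $\varrho_j-1\in W^{1/2,4}(\RE^n)$. Suppose that, for two distinct frequencies $\omega,\tilde\omega>0$,
$$u^\infty_{\varrho_1,v_1}(\omega,\cdot,\cdot)=u^\infty_{\varrho_2,v_2}(\omega,\cdot,\cdot),\qquad u^\infty_{\varrho_1,v_1}(\tilde\omega,\cdot,\cdot)=u^\infty_{\varrho_2,v_2}(\tilde\omega,\cdot,\cdot).$$
Then $v_1=v_2$ almost everywhere. Moreover, $\varrho_1=\varrho_2$ almost everywhere if one of the following conditions holds for $j=1,2$:
\begin{enumerate}
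\item[{\rm(i)}] $\varrho_j(x)=\mathcal F(x,v_j(x))$ for some function $\mathcal F$ independent of $j$; this includes the case of equal bulk moduli;
\item[{\rm(ii)}] $\varrho_j-1\in W^{s,2/s}(\RE^n)$ for some $1/2<s\le1$, and $\varrho_jv_j^2\in C^{1,1}(\RE^n)$;
\item[{\rm(iii)}] $\varrho_j-1\in H^1(\RE^n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\gamma_j=1/\varrho_j$ and $h_j=-\frac12\log\varrho_j$. The logarithm is Lipschitz on the range of $\varrho_j$, so $h_j$ has the regularity assumed of $\varrho_j-1$. By Lemma \ref{transfer}, Theorem \ref{diff} applies with $V_j=-\omega^2/v_j^2$ and $V_j'=-\tilde\omega^2/v_j^2$. It gives
$$(\tilde\omega^2-\omega^2)\,v_1^{-2}=(\tilde\omega^2-\omega^2)\,v_2^{-2}.$$
Thus $v_1=v_2$, and case (i) follows at once.

We now have $(\gamma_1,V)\prec(\gamma_2,V)$ with $V=-\omega^2/v_1^2$. In case (ii) the bulk moduli are bounded away from zero, so
$$h_1-h_2=\tfrac12\log(\varrho_2v_2^2)-\tfrac12\log(\varrho_1v_1^2)\in C^{1,1},$$
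and Theorem \ref{cond}(b) applies. Case (iii) follows from Theorem \ref{cond}(a).
\end{proof}

\end{document}
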